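\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bg}{\mathbf{g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stable Centres of Finite Classical Groups via Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kannan and Ryba proved that the structure constants of the centres of the group algebras of the finite general linear, unitary, symplectic and orthogonal groups are polynomials in $q^n$. We give a short proof of their theorem, including its integrality statement and degree bounds, for all four families at once. The only outside input is Witt's extension theorem. The proof also covers orthogonal groups in characteristic $2$.
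\end{abstract}

\maketitle

\section{Introduction}

Fix a prime power $q$, and consider a tower of finite classical groups $G_n$ over $\F_q$: general linear, unitary, symplectic or orthogonal. Kannan and Ryba \cite{KR} showed that the multiplication of class sums in $Z(\Z G_n)$ depends polynomially on $q^n$, so that these centres are all governed by one algebra $\mathrm{FH}_q^G$. Our aim is to give a short proof of this result.

The model is the argument of Farahat and Higman \cite{FH} for symmetric groups. A pair of permutations $(g,h)$ which between them move $d$ points has $n(n-1)\cdots(n-d+1)/s$ simultaneous conjugates in $S_n$, where $s$ does not depend on $n$. The product $gh$ moves $d'\le d$ of these points, and the size of its class is given by a similar formula. The ratio of the two numbers is a constant multiple of
\[
(n-d')(n-d'-1)\cdots(n-d+1).
\]
A structure constant of $Z(\Z S_n)$ is a finite sum of such ratios, so it is a polynomial in $n$.

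For classical groups, the classes are labelled independently of $n$ by \emph{modified types} $\mu$, each of which has a size $|\mu|$. Write $a_{\mu\nu}^{\lambda}(n)$ for the structure constants. Wan and Wang \cite{WW} proved for $GL_n$ that $a_{\mu\nu}^{\lambda}(n)$ is constant when $|\lambda|=|\mu|+|\nu|$, and \"Ozden \cite{Oz} did the same for $Sp_{2n}$. Polynomiality for $GL_n$ was stated by M\'eliot \cite{Me}; see \cite[Remark 3.6]{WW} concerning the proof. The theorem of \cite{KR} says that $a_{\mu\nu}^{\lambda}(n)$ is a quantum integer-valued polynomial in $q^n$, $(-q)^n$ or $q^{2n}$, depending on the family, and bounds its degree in terms of $|\mu|+|\nu|-|\lambda|$. The proof there builds an algebra of ``bounding triples'' or ``bounding pairs'' in the manner of Ivanov and Kerov \cite{IK}, reduces these objects to block normal forms, and then evaluates family by family using the known orders of centralisers. Hall polynomials are used to show that a certain exponent is non-negative.

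We show that the argument of Farahat and Higman can instead be followed directly. The set of points moved by $g$ is replaced by the subspace $\operatorname{im}(g-1)$, and injections of sets are replaced by isometric embeddings. A structure constant then becomes a finite sum of constant multiples of ratios
\[
\frac{\#\{\text{embeddings of } W \text{ in } V_n\}}{\#\{\text{embeddings of } Y \text{ in } V_n\}},\qquad Y\subseteq W,
\]
where $V_n$ is the formed space on which $G_n$ acts. Extending an embedding one vector at a time shows that such a ratio is a polynomial and bounds its degree. No auxiliary algebra, normal form, list of conjugacy classes or centraliser order is needed. The result, Theorem \ref{main}, contains the polynomiality theorems and degree bounds of \cite[Sections 6 and 8]{KR}. It goes slightly further for orthogonal groups: $q$ may be even, and $2$ need not be inverted in the coefficient ring.

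Several ingredients have appeared before. The use of $\operatorname{im}(g-1)$ to study an isometry $g$ is classical and is central to Wall's work \cite{Wa}. Its orthogonal complement, the fixed space, underlies the bounding pairs of \cite{KR}, where Witt's theorem is also used. Simultaneous conjugation of factorisations is used in \cite{WW} for the case $|\lambda|=|\mu|+|\nu|$. The work closest to our counting step is that of Harman and Snowden \cite{HS}. They show that numbers of embeddings of formed spaces are polynomial in $q^n$, and they define a Farahat--Higman algebra for any oligomorphic group with a measure, with the algebras of \cite{KR} among the examples. The ratios above are values of their measures, and we do not claim that the polynomiality in Proposition \ref{embeddings} is new. We prove it by a one-step recursion in $n$, and use none of the oligomorphic theory.

Section 2 fixes notation and recalls Witt's theorem. Section 3 expresses the sizes of conjugation orbits as numbers of embeddings, and Section 4 counts the embeddings. In Section 5 we deduce the theorem and obtain the algebra $\mathrm{FH}_q^G$.

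\section{Background}

\subsection{Quantum Integer-Valued Polynomials}
Let $\xi$ be one of the integers $q$, $-q$, $q^2$. For $j\ge0$ put
\[
\beta_j(t)=\prod_{i=0}^{j-1}\frac{t-\xi^i}{\xi^j-\xi^i}\in\Q[t].
\]
For $n\ge0$, the value $\beta_j(\xi^n)$ is a Gaussian binomial coefficient evaluated at $\xi$. It is an integer, equal to $0$ if $n<j$ and to $1$ if $n=j$.

\begin{definition}
Let $\R_\xi$ be the $\Z[q^{-1}]$-span of $\beta_0,\beta_1,\dots$ in $\Q[t]$.
\end{definition}

This is the ring of Harman and Hopkins \cite{HH} with its parameter set equal to $\xi$, which is the coefficient ring in \cite{KR}. Those papers mostly use the variable $(t-1)/(\xi-1)$, whose value at $t=\xi^n$ is $[n]_\xi$. The change of variable does not affect degrees.

\begin{lemma}\label{integrality}
A polynomial $P\in\Q[t]$ lies in $\R_\xi$ if and only if $P(\xi^n)\in\Z[q^{-1}]$ for all large $n$. In particular $\R_\xi$ is a ring.
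\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, choose a positive integer $D$ prime to $q$ such that $DP$ has coefficients in $\Z[q^{-1}]$. There are arbitrarily large $N$ with $\xi^N\equiv1\pmod D$, and for these $P(\xi^{n+N})-P(\xi^n)\in\Z[q^{-1}]$. Hence $P(\xi^n)\in\Z[q^{-1}]$ for every $n\ge0$. Write $P=\sum_j c_j\beta_j$. Then $c_n=P(\xi^n)-\sum_{j<n}c_j\beta_j(\xi^n)$, so $c_n\in\Z[q^{-1}]$ by induction.
\end{proof}

\subsection{Finite Classical Groups}
Each family acts on a chain of spaces $V_n$ over a field $k$, where $k=\F_{q^2}$ for unitary groups and $k=\F_q$ otherwise. The space $V_n$ carries a non-degenerate form $B$ and a function $Q:V_n\to\F_q$. The chain grows by orthogonal direct sums
\[
V_{n+1}=V_n\perp H,\qquad Q(v+a)=Q(v)+Q(a)\quad(v\in V_n,\ a\in H),
\]
with $H$ as in the following table. The table also assigns two constants $\xi$ and $\kappa$ to each family.
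\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
G_n & H & B(a,b) & Q(a) & \xi & \kappa\\ \hline
GL_n & \F_q^2 & a_1b_2-a_2b_1 & 0 & q & 1\\
Sp_{2n} & \F_q^2 & a_1b_2-a_2b_1 & 0 & q^2 & 1\\
U_n & \F_{q^2} & ab^q & a^{q+1} & -q & 2\\
O_{2n}^{+},\ O_{2n}^{-},\ O_{2n+1} & \F_q^2 & a_1b_2+a_2b_1 & a_1a_2 & q & 2
\end{array}
\]
We start from $V_0=0$, with two exceptions. For $O_{2n+1}$ we take $q$ odd and $V_0$ an anisotropic line. For $O_{2n}^-$ the chain begins at $n=1$ with an anisotropic plane. In the orthogonal cases $Q$ is a quadratic form and $B(v,w)=Q(v+w)-Q(v)-Q(w)$. In the unitary case $Q(v)=B(v,v)$.

In the $GL_n$ case, the two coordinate axes of $H$ give a grading $V_n=V_n^+\oplus V_n^-$, and $B$ puts the two summands in duality. \emph{In this case all subspaces of $V_n$ are understood to be graded, and all linear maps between them to preserve the grading.}

With this convention, $G_n$ is always the group of linear automorphisms of $V_n$ preserving $B$ and $Q$. In the $GL_n$ case, such a map is an arbitrary element of $GL(V_n^+)$, acting on $V_n^-$ by its inverse transpose. We embed $G_n$ in $G_{n+1}$ by letting it act trivially on $H$, and put $V_\infty=\bigcup V_n$ and $G_\infty=\bigcup G_n$. We have $V_\infty=V_n\oplus V_n^\perp$ and $V_n^{\perp\perp}=V_n$. Therefore $G_n$ is the pointwise stabiliser of $V_n^\perp$ in $G_\infty$.

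\begin{definition}
Let $W$ be a finite-dimensional, possibly degenerate, subspace of $V_\infty$. An \emph{embedding} $W\to V_n$ is an injective linear map preserving $B$ and $Q$. We write $e_n(W)$ for the number of such maps.
\end{definition}

\begin{proposition}[Witt's theorem]\label{witt}
If $W\subseteq V_n$, then every embedding $f:W\to V_n$ extends to an element of $G_n$.
\end{proposition}

\begin{proof}
For symplectic, unitary and orthogonal groups, in any characteristic, see \cite[Theorem 7.4]{Ta}. We supply the $GL_n$ case. Define surjections $\pi,\pi':V_n^+\to(W^-)^*$ by $\pi(v)(w)=B(v,w)$ and $\pi'(v)(w)=B(v,fw)$. Then $\pi'f=\pi$ on $W^+$. Hence $f$ maps $W^+\cap\ker\pi$ injectively into $\ker\pi'$, and we extend this map to an isomorphism $\ker\pi\to\ker\pi'$. Together with $f|_{W^+}$, this defines a linear map $x$ on $W^++\ker\pi$ with $\pi'x=\pi$. Since $\pi'$ is onto, $x$ extends to an endomorphism of $V_n^+$ with $\pi'x=\pi$. Its kernel lies in $\ker\pi$, where it is injective, so $x\in GL(V_n^+)=G_n$. Finally, $B(xv,fw)=B(v,w)=B(xv,xw)$ for all $v\in V_n^+$ and $w\in W^-$, so $x$ agrees with $f$ on $W^-$ too.
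\end{proof}

We use two consequences, valid for any finite-dimensional $W\subset V_\infty$. First, every embedding $W\to V_n$ is the restriction of an element of $G_\infty$: apply the proposition in a large $V_m$. Second, $G_n$ is transitive on the embeddings $W\to V_n$: given two of them, $f$ and $f'$, apply it to $f'f^{-1}$.

\subsection{Modified Types}
\begin{definition}
A \emph{modified type} is a conjugacy class $\mu$ of $G_\infty$. Its \emph{size} $|\mu|$ is the rank of $g-1$ on the natural module, for any $g\in\mu$. (For $GL_n$ the natural module is $V_n^+$, and otherwise it is $V_n$.) We write $X_{\mu,n}\in Z(\Z G_n)$ for the sum of the elements of $\mu\cap G_n$, which is zero if this set is empty.
\end{definition}

This agrees with the terminology of \cite{WW,KR}. There a modified type is a multipartition, possibly with signs, which is unchanged by the inclusions $G_n\subset G_{n+1}$ and determines the class of $g$ in any $G_n$ containing it. It is thus a name for the class of $g$ in $G_\infty$. Its size is the dimension of the natural module minus the number of Jordan blocks of $g$ with eigenvalue $1$, and this is the rank of $g-1$. We will not need the multipartitions themselves.

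\section{Supports}

\begin{definition}
The \emph{support} of $g\in G_\infty$ is the finite-dimensional subspace $S(g)=(g-1)V_\infty$. The support of a tuple $\bg=(g_1,\dots,g_\ell)$ is $S(\bg)=S(g_1)+\dots+S(g_\ell)$.
\end{definition}

If $g\in\mu$, then $\dim S(g)=2|\mu|$ in the $GL_n$ case and $\dim S(g)=|\mu|$ otherwise. Supports behave just as they do for permutations.

\begin{lemma}\label{support}
Let $g,h\in G_\infty$.
\begin{enumerate}
\item $S(hgh^{-1})=hS(g)$ and $S(gh)\subseteq S(g)+S(h)$.
\item $g\in G_n$ if and only if $S(g)\subseteq V_n$.
\item If $h$ fixes $S(g)$ pointwise, then $h$ commutes with $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $hgh^{-1}-1=h(g-1)h^{-1}$ and $gh-1=(g-1)h+(h-1)$. The identity
\[
B((g-1)v,gw)=-B(v,(g-1)w)
\]
shows that the fixed space of $g$ is $S(g)^\perp$. So $g$ fixes $V_n^\perp$ pointwise exactly when $S(g)\subseteq V_n$, which is (2). It also shows that the hypothesis of (3) is equivalent to $S(g)\perp S(h)$, which is symmetric in $g$ and $h$. Hence $(h-1)(g-1)=0=(g-1)(h-1)$.
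\end{proof}

Let $G_\infty$ act on tuples by simultaneous conjugation.

\begin{proposition}\label{orbits}
Let $\mathcal O$ be the orbit of $\bg\in G_\infty^\ell$. There is a positive integer $s(\bg)$ such that, for every $n$,
\[
|\mathcal O\cap G_n^\ell|=\frac{e_n(S(\bg))}{s(\bg)}.
\]
Moreover, $\mathcal O\cap G_n^\ell$ is either empty or a single $G_n$-orbit.
\end{proposition}

\begin{proof}
Put $W=S(\bg)$. Let $C$ be the centraliser of $\bg$ in $G_\infty$, and let $F$ be the pointwise stabiliser of $W$. By parts (1) and (3) of Lemma \ref{support}, $C$ preserves $W$ and contains $F$. So $s(\bg)=[C:F]$ is finite. By parts (1) and (2),
\[
T:=\{x\in G_\infty : xW\subseteq V_n\}=\{x\in G_\infty : x\bg x^{-1}\in G_n^\ell\}.
\]
The first description and Witt's theorem identify $T/F$ with the set of embeddings $W\to V_n$. The second identifies $T/C$ with $\mathcal O\cap G_n^\ell$. Every fibre of $T/F\to T/C$ has $s(\bg)$ elements, which gives the formula. If $T$ is non-empty, then $G_n$ is transitive on $T/F$ by Witt's theorem, and therefore on $T/C$.
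\end{proof}

Taking $\ell=1$, we see that the nonzero $X_{\mu,n}$ are exactly the class sums of $G_n$.

\begin{lemma}\label{finite}
For any modified types $\mu$ and $\nu$, the group $G_\infty$ has finitely many orbits on $\mu\times\nu$.
\end{lemma}

\begin{proof}
The supports of these pairs have bounded dimension. As $k$ is finite, they fall into finitely many isometry classes. Choose $N$ so that $V_N$ contains a member of each class. By Witt's theorem and Lemma \ref{support}, every orbit meets the finite set $G_N^2$.
\end{proof}

\section{Counting Embeddings}

\begin{proposition}\label{embeddings}
Let $Y\subseteq W$ be finite-dimensional subspaces of $V_\infty$. There is a polynomial $P_{Y,W}\in\Q[t]$ of degree at most $\kappa(\dim W-\dim Y)$ such that, for every $n$,
\[
e_n(W)=P_{Y,W}(\xi^n)\,e_n(Y).
\]
\end{proposition}

\begin{proof}
Multiplying along a flag from $Y$ to $W$, we may assume that $W=Y\oplus kw$, with $w$ homogeneous in the $GL_n$ case. Let $m$ be least with $e_m(Y)\ne0$. For $n<m$ both sides vanish, whatever the polynomial. Moving $Y$ and $W$ by an element of $G_\infty$, we may assume that $Y\subseteq V_m$.

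Let $n\ge m$. Since $G_n$ is transitive on the embeddings $Y\to V_n$, the ratio $e_n(W)/e_n(Y)$ is the number of embeddings $W\to V_n$ that are the identity on $Y$. Put
\[
A_n=\{v\in V_n : B(v,y)=B(w,y)\text{ for all }y\in Y\},\qquad
N_n=\#\{v\in A_n : Q(v)=Q(w)\},
\]
where in the $GL_n$ case $v$ is restricted to the graded summand containing $w$. The identity of $Y$ extends to an embedding with $w\mapsto v$ exactly when $v$ is counted by $N_n$ and $v\notin Y$. The number of vectors in $Y$ that are counted by $N_n$ does not depend on $n$. It therefore suffices to show that $N_n$, for $n\geq m$, is a polynomial in $\xi^n$ of degree at most $\kappa$ with rational coefficients.

In $V_{n+1}=V_n\perp H$, the new summand is orthogonal to $Y$. Thus $A_{n+1}=A_n\times H$, where for $GL_n$ we replace $H$ by one of its axes.

For $GL_n$ and $Sp_{2n}$ we have $Q=0$, so $N_{n+1}=\xi N_n$. Hence $N_n$ is a rational multiple of $\xi^n$.

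For unitary and orthogonal groups, put $c=q-\xi/q$, which is $q+1$ and $q-1$ respectively. On $H$, the function $Q$ (that is, $a^{q+1}$ or $a_1a_2$) takes each nonzero value in $\F_q$ exactly $c$ times, and takes the value zero $c+\xi$ times. So $N_{n+1}=c|A_n|+\xi N_n$. Since $|A_{n+1}|=q^2|A_n|$, this says that
\[
N_{n+1}-\frac{|A_{n+1}|}{q}=\xi\left(N_n-\frac{|A_n|}{q}\right).
\]
Hence $N_n-|A_n|/q$ is a rational multiple of $\xi^n$, while $|A_n|$ is a rational multiple of $q^{2n}=\xi^{2n}$.
\end{proof}

\section{Stable Centres}

\begin{theorem}\label{main}
For modified types $\mu,\nu,\lambda$ there are unique polynomials $r_{\mu\nu}^{\lambda}\in\R_\xi$ such that, for every $n$,
\[
X_{\mu,n}X_{\nu,n}=\sum_\lambda r_{\mu\nu}^{\lambda}(\xi^n)\,X_{\lambda,n}.
\]
Given $\mu$ and $\nu$, only finitely many of them are nonzero. They vanish when $|\lambda|>|\mu|+|\nu|$, and otherwise
\[
\deg r_{\mu\nu}^{\lambda}\le
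\begin{cases}
|\mu|+|\nu|-|\lambda| & \text{for symplectic groups},\\
2(|\mu|+|\nu|-|\lambda|) & \text{for general linear, unitary and orthogonal groups}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Choose representatives $(g_i,h_i)$ for the $G_\infty$-orbits on $\{(g,h)\in\mu\times\nu : gh\in\lambda\}$. By Lemma \ref{finite} there are finitely many, and there are none for all but finitely many $\lambda$. Put $W_i=S(g_i)+S(h_i)$ and $Y_i=S(g_ih_i)$, so that $Y_i\subseteq W_i$ by Lemma \ref{support}. Define
\[
r_{\mu\nu}^{\lambda}=\sum_i\frac{s(g_ih_i)}{s(g_i,h_i)}\,P_{Y_i,W_i}.
\]

Let $n$ be any index with $X_{\lambda,n}\ne0$, and let $a_{\mu\nu}^{\lambda}(n)$ be the coefficient of $X_{\lambda,n}$ in $X_{\mu,n}X_{\nu,n}$. We count the pairs $(g,h)\in(\mu\times\nu)\cap G_n^2$ with $gh\in\lambda$, first by their product and then by their orbit. Using Propositions \ref{orbits} and \ref{embeddings}, we obtain
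\[
a_{\mu\nu}^{\lambda}(n)\,|\lambda\cap G_n|
=\sum_i\frac{e_n(W_i)}{s(g_i,h_i)}
=\sum_i\frac{P_{Y_i,W_i}(\xi^n)\,e_n(Y_i)}{s(g_i,h_i)}
=r_{\mu\nu}^{\lambda}(\xi^n)\,|\lambda\cap G_n|.
\]
The last step uses $e_n(Y_i)=s(g_ih_i)\,|\lambda\cap G_n|$, which is Proposition \ref{orbits} with $\ell=1$. This proves the product formula.

Since $X_{\lambda,n}\ne0$ for all large $n$, the polynomial $r_{\mu\nu}^{\lambda}$ is unique. Its values at $\xi^n$ for large $n$ are integers, so it lies in $\R_\xi$ by Lemma \ref{integrality}. Finally,
\[
0\le\dim W_i-\dim Y_i\le\dim S(g_i)+\dim S(h_i)-\dim S(g_ih_i).
\]
The right side is $2(|\mu|+|\nu|-|\lambda|)$ for $GL_n$, and $|\mu|+|\nu|-|\lambda|$ for the other families. If it is negative, there are no orbits and $r_{\mu\nu}^{\lambda}=0$. Otherwise, multiplying it by $\kappa$ gives the degree bound.
\end{proof}

\begin{example}
In $GL_n$, let $\mu$ be the class of a transvection $g=1+v\otimes\phi$, where $v$ is a nonzero vector and $\phi$ is a nonzero functional with $\phi(v)=0$. The support of $g$ is spanned by $v$ and $\phi$, so $e_n(S(g))=(q^n-1)(q^{n-1}-1)$. The centraliser of $g$ acts on $S(g)$ by $(v,\phi)\mapsto(cv,c^{-1}\phi)$ for $c\in\F_q^\times$, so $s(g)=q-1$. The coefficient of the identity in $X_{\mu,n}^2$ is therefore $(q^n-1)(q^{n-1}-1)/(q-1)$. It has degree $2$ in $q^n$, which attains the bound.
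\end{example}

The Farahat--Higman algebras of \cite{KR} now follow formally.

\begin{definition}
Let $\mathrm{FH}_q^G$ be the free $\R_\xi$-module on symbols $K_\mu$ indexed by modified types, with the bilinear product $K_\mu K_\nu=\sum_\lambda r_{\mu\nu}^{\lambda}K_\lambda$.
\end{definition}

\begin{corollary}
The algebra $\mathrm{FH}_q^G$ is associative, commutative and unital. For each $n$, setting $t=\xi^n$ and $K_\mu\mapsto X_{\mu,n}$ defines a surjective ring homomorphism $\Theta_n:\mathrm{FH}_q^G\to Z(\Z[q^{-1}]G_n)$. Placing $K_\mu$ in degree $|\mu|$ makes $\mathrm{FH}_q^G$ a filtered algebra, whose associated graded algebra has non-negative integer structure constants.
\end{corollary}

\begin{proof}
The map $\Theta_n$ is multiplicative by Theorem \ref{main}, and its image contains every class sum. If an element is killed by every $\Theta_n$, then each of its coefficients vanishes at $\xi^n$ for all large $n$, so the element is zero. Thus $\mathrm{FH}_q^G$ embeds in the product of the centres, with $K_{\{1\}}$ mapping to the identity. This gives the ring axioms. The filtration comes from the vanishing statement in Theorem \ref{main}. When $|\lambda|=|\mu|+|\nu|$, the polynomial $r_{\mu\nu}^{\lambda}$ is constant, and it equals the non-negative integer $a_{\mu\nu}^{\lambda}(n)$ for large $n$.
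\end{proof}

\end{document}
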